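\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hG}{\widehat G}
\newcommand{\hf}{\tfrac12}
\newcommand{\inv}{^{-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\gap}{\vskip2ex}
\begin{document}

\begin{center}{\large\bf The Sato--Miwa--Jimbo Determinant\\ with Noncommuting Matrix Parameters}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Widom used an operator solution of the matrix Toda equations to derive the differential equation of Sato, Miwa and Jimbo for a Fredholm determinant with two scalar parameters. We replace the parameters by two matrices which need not commute. The determinant is governed by a matrix Painlev\'e III system, has no zeros when the matrices are Hermitian of norm less than $1/2$, and has power asymptotics at short distance. The constant in these asymptotics is evaluated in Barnes functions for $2\times2$ matrices and, in every dimension, for rigid pairs.
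\end{abstract}

The Painlev\'e III equation entered the theory of Fredholm determinants with the work of McCoy, Tracy and Wu \cite{MTW}. Their operator is the case $\theta=0$ of the operator $K$ on $L^2(\mathbf R^+)$ whose kernel is
\[\Big(\frac uv\Big)^{\theta/2}\,\frac{e^{-\frac t4(u+u\inv+v+v\inv)}}{u+v}.\]
Let $K'$ be its transpose. For general $\theta$, Sato, Miwa and Jimbo \cite{SMJ} proved that $\tau=\log\det(I-\lambda^2KK')$ satisfies
\begin{equation}\label{smj}
\tau''+\frac{\tau'}t=-\sinh^2\varphi,\qquad
\varphi''+\frac{\varphi'}t=\frac12\sinh2\varphi+\frac{\theta^2}{t^2}\tanh\varphi\,\sech^2\varphi,
\end{equation}
with $\varphi$ decaying at infinity. Widom \cite{W} deduced this from a solution of the matrix Toda equations which we recall below.

The behavior as $t\to0$ was found by Tracy \cite{T} for $\theta=0$ and by Basor and Tracy \cite{BT} for general $\theta$. Write $\theta=\alpha-\beta$ and $\pi^2\lambda^2=\sin\pi\alpha\,\sin\pi\beta$, and put $\hG(z):=G(1+z)\,G(1-z)$, where $G$ is the Barnes function. Their result is that, in a suitable range of the parameters,
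\begin{equation}\label{bt}
\det(I-\lambda^2KK')\sim\frac{\hG(\alpha)\,\hG(\beta)}{\hG(\alpha+\beta)}\Big(\frac t2\Big)^{2\alpha\beta}.
\end{equation}
The determinant is the two-point function of twist fields in the massive Dirac theory, with monodromies $e^{2\pi i\alpha}$ and $e^{2\pi i\beta}$ \cite{P2}. Formula (\ref{bt}) was recently used in \cite{BMW} to prove the Lukyanov--Zamolodchikov formula at the free fermion point, and analogues for the scalar cylindrical Toda equations are in \cite{TW}. Fields with matrix monodromy were defined on the lattice by Palmer \cite{P1}. We know of no analogue of (\ref{bt}) for noncommuting monodromies, and the survey \cite{D} describes the matrix case as needing further study.

Here we extend both (\ref{smj}) and (\ref{bt}) to matrix parameters. For a complex $N\times N$ matrix $A$ let $K_A$ be the operator on $L^2(\mathbf R^+,\mathbf C^N)$ with kernel
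\[\frac{\sin\pi A}{\pi}\Big(\frac uv\Big)^{A}\,\frac{e^{-\frac t4(u+u\inv+v+v\inv)}}{u+v}.\]
It is trace class, since in the variable $\log u$ its kernel is a Schwartz function. We study
\[D(t):=\det(I-K_AK_B),\]
which for $N=1$, $A=\alpha$, $B=\beta$ is the determinant in (\ref{bt}).

Set $\Theta:=\diag(A,B)$ and $J:=\diag(I,-I)$. The replacement for (\ref{smj}) follows quickly from \cite{W}. {\it Where $D(t)\ne0$ there are $2N\times2N$ matrices $P(t)$ and $W(t)$, with $P-J$ and $W$ exponentially small as $t\to\infty$, such that}
\begin{equation}\label{ode}
tP'=[2W-\Theta,P],\qquad tW'=[\Theta,W]+\frac{t^2}8[P,J],
\end{equation}
\begin{equation}\label{ham}
t\,\frac{D'}{D}=\tr W^2-\frac{t^2}8\,\tr(PJ-I).
\end{equation}
Similarity reductions of this kind were studied algebraically by Adler and Kolesnikov \cite{AK}. Our second result is global, and is a counterpart of the theorem of Bertola and Cafasso \cite{BC} on the noncommutative Painlev\'e II equation. {\it If $A$ and $B$ are Hermitian with norms less than $1/2$, then $D(t)>0$ for all $t>0$, and so $P$ and $W$ have no poles on $\mathbf R^+$.}

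The main results concern $t\to0$. Put $g:=e^{2\pi iA}$ and $h:=e^{2\pi iB}$. Call the pair $(A,B)$ {\it admissible} if there is a matrix $\Sigma$ with
\[e^{2\pi i\Sigma}=gh,\qquad\tr\Sigma=\tr A+\tr B,\]
such that $0$ and all eigenvalues of $A$, $B$, $\Sigma$ lie in one strip $|\re z-s_0|<\hf$. The matrix $\Sigma$ is then unique, because moving the strip to the right can only raise the eigenvalues of the logarithm. The admissible pairs form an open set containing $(0,0)$. For $N=1$ the condition is $|\re(\alpha\pm\beta)|<1$. {\it For every admissible pair}
\begin{equation}\label{asy}
\lim_{t\to0}\Big(\frac t2\Big)^{-\kappa}D(t)=\frac{\det\hG(A)\,\det\hG(B)}{\det\hG(\Sigma)}\;C_0(A,B),\qquad\kappa:=\tr(\Sigma^2-A^2-B^2).
\end{equation}
{\it The convergence is locally uniform, $C_0$ is analytic, and for scalars $a$, $b$}
\begin{equation}\label{shift}
C_0(A+a,B+b)=C_0(A,B)
\end{equation}
{\it whenever both pairs are admissible.} The limit is the operator determinant (\ref{const}) below. Since $C_0(0,0)=1$, these statements contain (\ref{bt}).

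The factor $C_0$ accounts for the failure of $A$ and $B$ to commute, and (\ref{shift}) lets us compute it. {\it If $(A,B)$ is admissible and $B-\beta_0I$ has rank at most one, then}
\begin{equation}\label{hyp}
C_0=\frac{\prod_{i,k}\hG(\sigma_k-\alpha_i-\beta_0)}{\hG(\beta_1-\beta_0)\,\prod_{i<j}\hG(\alpha_i-\alpha_j)\,\hG(\sigma_i-\sigma_j)}.
\end{equation}
Here $\alpha_i$ and $\sigma_k$ are the $N$ eigenvalues of $A$ and of $\Sigma$, and $\beta_1$ is the remaining eigenvalue of $B$. This covers every admissible pair of $2\times2$ matrices. If such $A$, $B$, $\Sigma$ have eigenvalues $\pm\alpha$, $\pm\beta$, $\pm\sigma$, then $(t/2)^{-2(\sigma^2-\alpha^2-\beta^2)}D(t)$ tends to
\begin{equation}\label{su2}
\frac{\hG(\alpha)^2\,\hG(\beta)^2}{\hG(\sigma)^2}\cdot
\frac{\hG(\alpha+\beta+\sigma)\,\hG(\alpha+\beta-\sigma)\,\hG(\alpha-\beta+\sigma)\,\hG(\alpha-\beta-\sigma)}{\hG(2\alpha)\,\hG(2\beta)\,\hG(2\sigma)}.
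\end{equation}
More generally, suppose $A$, $B$, $\Sigma$ are diagonalizable, with eigenvalue multiplicities $m_i$, $n_j$, $l_k$. Following Katz \cite{K}, we call the pair {\it rigid} if $A$ and $B$ have no common proper invariant subspace and $\sum m_i^2+\sum n_j^2+\sum l_k^2=N^2+2$. {\it For an admissible rigid pair, $C_0$ is a finite product of integer powers of $\hG$, evaluated at integer combinations of the eigenvalues. The form of the product depends only on the multiplicities, and is found by at most $N-1$ applications of the recursion {\rm(\ref{rec})}.}
\gap

We begin with the result of \cite{W}. Let $E(u):=e^{-(xu+yu\inv)}$, let $p$ and $q$ be matrix functions for which the operators that occur are trace class, and let $\cK$ have kernel $p(u)E(u)E(v)q(v)/(u+v)$. Assume that $I\pm\cK$ are invertible and define
\[Q_\pm:=I\pm\int_0^\infty q(u)E(u)\,\big[(I\mp\cK)\inv(u\inv pE)\big](u)\,du.\]
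Then the $Q_\pm$ are invertible and
\begin{equation}\label{toda}
\begin{aligned}
\partial_y\big(\partial_xQ_+\,Q_+\inv\big)&=Q_+Q_-\inv-Q_-Q_+\inv,\\
-\partial_x\partial_y\log\det(I-\cK)&=\tr(Q_+Q_-\inv-I).
\end{aligned}
\end{equation}
We choose
\[p(u)=\frac{\sin\pi\Theta}\pi\,u^\Theta,\qquad q(v)=\begin{pmatrix}0&v^{-A}\\v^{-B}&0\end{pmatrix}.\]
At $x=y=t/4$ the operator $\cK$ has off-diagonal entries $K_A$ and $K_B$, so $\det(I\pm\cK)=D(t)$. Since $J$ commutes with $p$ and anticommutes with $q$, we have $Q_-=JQ_+J$. Put $P:=Q_+JQ_+\inv$ and $W:=x\,\partial_xQ_+\,Q_+\inv$. From these definitions and (\ref{toda}),
\[x\,\partial_xP=[W,P],\qquad y\,\partial_yW=xy\,[P,J].\]

The product $qp$ satisfies $(qp)(ru)=r^{-\Theta}(qp)(u)\,r^\Theta$. Substituting $u\to u/r$ in the Neumann series shows that $Q_+(rx,y/r)=r^\Theta Q_+(x,y)\,r^{-\Theta}$, and likewise that the determinant depends only on $xy$. This holds for large $x,y$, and then in general by analyticity. So $x\partial_x-y\partial_y$ acts on $P$ and $W$ as $[\Theta,\cdot\,]$, while on the line $x=y=t/4$ we have $x\partial_x+y\partial_y=t\,d/dt$. This gives (\ref{ode}). The second equation in (\ref{toda}) becomes
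\[\Big(t\frac d{dt}\Big)^2\log D=-\frac{t^2}4\,\tr(PJ-I).\]
By (\ref{ode}) and $[\Theta,J]=0$, applying $t\,d/dt$ to the right side of (\ref{ham}) gives the same expression. Both sides of (\ref{ham}) are meromorphic and vanish at infinity, so they are equal.
\gap

For everything else we use the variable $\xi=\log u$. Suppose that $0$ and the eigenvalues of $A$ and $B$ lie in the strip $|\re z-s_0|<\hf$. We multiply the kernels by $(u/v)^{-s_0}$, which does not change $D$. A function $f$ on the line $\re s=s_0$ will also denote the convolution operator $f(s)$ on $L^2(\mathbf R,\mathbf C^N)$, where $s=s_0+d/d\xi$. We call such an operator a multiplier. Note that $[\xi,f]=-f'$. The multiplier
\[k_A:=\frac{\sin\pi A}{\cos\pi(A-s)}\qquad\text{has kernel}\qquad\frac{\sin\pi A}{\pi}\,\frac{e^{(A-s_0)(\xi-\eta)}}{2\cosh\hf(\xi-\eta)},\]
and therefore
\begin{equation}\label{conv}
D(t)=\det(I-w\,k_A\,w\,k_B),\qquad w:=e^{-t\cosh\xi}.
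\end{equation}

Now let $A$ and $B$ be Hermitian with norms less than $\hf$, and take $s_0=0$. The proof that $D>0$ is an energy argument, suggested by the mass term of the Dirac operator. Let $R$ be the reflection $\xi\to-\xi$, let $S:=\sec\pi s$ and $T:=\tan\pi s$, and set
\[H:=\begin{pmatrix}\sech\xi&-\tanh\xi\,R\\-R\tanh\xi&-\sech\xi\end{pmatrix},\qquad\Omega:=\begin{pmatrix}T&-S\\S&-T\end{pmatrix}.\]
Then $\Omega^*=-\Omega$ and $\Omega^2=-I$. The kernels of $S$ and $T$ are $1/(2\pi\cosh\hf(\xi-\eta))$ and the principal value of $-1/(2\pi\sinh\hf(\xi-\eta))$. Hence
\[[\sech\xi,T]=\tanh\xi\,RS+SR\tanh\xi,\qquad S\sech\xi+\sech\xi\,S=[T,\tanh\xi]\,R.\]
Indeed both sides of the first identity have kernel $\sinh\hf(\xi+\eta)/(\pi\cosh\xi\cosh\eta)$, and both sides of the second have kernel $\cosh\hf(\xi+\eta)/(\pi\cosh\xi\cosh\eta)$. Since $RS=SR$ and $RT=-TR$, these identities say that $H\Omega=\Omega H$. So the unitary operator $\cos\pi A+\Omega\sin\pi A$ preserves the quadratic form of $H$, which is
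\[H[f,e]=\int\frac{|f|^2-|e|^2}{\cosh\xi}\,d\xi-2\re\int\tanh\xi\;f(\xi)^*e(-\xi)\,d\xi.\]
For any $f\in L^2$ this operator takes $(f_0,0)$ to $(f,k_Af)$, where $f_0=\frac{\cos\pi s}{\cos\pi(A-s)}f$. It follows that $H[f,k_Af]=H[f_0,0]\ge0$, and the same holds for $B$.

If $D(t)=0$, there is a nonzero pair with $e=k_Awf$ and $f=k_Bwe$. Because $w$ is even, the terms containing $\tanh\xi$ cancel in the following sum:
\[0\le H[wf,e]+H[we,f]=\int\frac{(w^2-1)(|f|^2+|e|^2)}{\cosh\xi}\,d\xi<0.\]
Thus $D$ has no zeros. It is real because $k_A^*=Rk_AR$ and $k_B^*=Rk_BR$, and it tends to $1$ as $t\to\infty$. So it is positive.
\gap

We turn to (\ref{asy}), and assume from now on that $(A,B)$ is admissible. As in \cite{TW}, we treat the two ends of the cutoff $w$ separately. Define
\[w_\pm:=\exp(-e^{\pm\xi}),\qquad F_\pm:=w_\pm k_Aw_\pm,\qquad F_0:=k_A,\qquad X_j:=I-F_jk_B\quad(j=+,0,-).\]
With $\zeta=e^{2\pi is}$ we have $k_A=-ie^{\pi is}(g+\zeta)\inv(g-I)$. Multiplying out gives
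\[X_0=(1+\zeta)\,(g+\zeta)\inv\,(gh+\zeta)\,(h+\zeta)\inv,\]
and this is how $\Sigma$ enters. For a function $f$ analytic in the strip write
\[\langle f\rangle:=\tr f(\Sigma)+Nf(0)-\tr f(A)-\tr f(B).\]
This vanishes when $f$ is a polynomial of degree at most one, and $\langle z^2\rangle=\kappa$. We find that
\begin{equation}\label{logdet}
\log\det X_0(s)=\langle\log\cos\pi(z-s)\rangle.
\end{equation}
The right side is a Schwartz function on the line $\re s=s_0$. So $X_0(s)$ is invertible there, and its determinant has winding number zero.

Let $\cL$ be the class of operators with smooth kernels which, together with each of their derivatives, are
\[O\big((1+|\xi-\eta|+\max(\xi,0))^{-n}\big)\qquad\text{for all }n.\]
Define $\cR$ in the same way with $\max(-\xi,0)$. Both classes are algebras, and are preserved by multiplication on either side by Schwartz multipliers. Their intersection $\cS$ consists of the operators with Schwartz kernels and contains $\cL\cR$ and $\cR\cL$. On $\cS$ the trace norm is dominated by a Schwartz seminorm. From the definitions,
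\[X_+-I\in\cL,\qquad X_+-X_0\in\cR,\qquad X_--I\in\cR,\qquad X_--X_0\in\cL.\]
In particular each of $X_\pm$ is a compact perturbation of the direct sum of an identity operator and a Wiener--Hopf operator with symbol $X_0$. By the theorem of Gohberg and Krein \cite{GK}, that the index of such an operator is the winding number of the determinant up to sign, $X_\pm$ are Fredholm of index zero.

We need two traces. Let $\psi=\Gamma'/\Gamma$ and
\[\mu(s):=\psi(\hf+s)+\psi(\hf-s),\qquad\phi(z):=\frac{\hG'(z)}{\hG(z)}=z\,\big(\psi(1+z)+\psi(1-z)-2\big).\]
If $X$ is an invertible operator with $X-I\in\cR$ and $X-X_0\in\cL$, then $[s,X]$ and $[\mu,X]$ belong to $\cS$ and
\begin{equation}\label{traces}
\tr X\inv[s,X]=-\frac\kappa2,\qquad\tr X\inv[\mu,X]=-\langle\phi\rangle.
\end{equation}
The proof is in the appendix. We now show that the limit in (\ref{asy}) exists and equals
\begin{equation}\label{const}
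C(A,B):=\det\big(X_+X_0\inv X_-\big).
\end{equation}

Let $L:=\log(2/t)$, and let a superscript $(L)$ denote translation of an operator by $L$ to the right. Then $w=w_+^{(L)}w_-^{(-L)}$. The kernel of $wk_Aw-F_+^{(L)}-F_-^{(-L)}+k_A$ is the kernel of $k_A$ times
\[\big(1-w_+(\xi-L)\,w_+(\eta-L)\big)\,\big(1-w_-(\xi+L)\,w_-(\eta+L)\big).\]
We also have, with $\Pi_L:=X_+^{(L)}X_0\inv X_-^{(-L)}$,
\[\Pi_L-\big(X_+^{(L)}+X_-^{(-L)}-X_0\big)=(X_+-X_0)^{(L)}\,X_0\inv\,(X_--X_0)^{(-L)}.\]
Since $\max(L-\xi,0)+\max(L+\xi,0)\ge L+|\xi|$, the kernels of both differences and all their derivatives are $O((1+L+|\xi|+|\eta|)^{-n})$ for every $n$. Hence $\Pi_L-I\in\cS$, and $I-wk_Awk_B-\Pi_L$ tends to zero in trace norm.

Suppose first that $X_\pm$ are invertible. Then the $\Pi_L\inv$ are uniformly bounded, so $D(t)/\det\Pi_L\to1$. By translation invariance $\det\Pi_L=\det(X_+X_0\inv X_-^{(-2L)})$, and (\ref{traces}) gives
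\[\frac d{dL}\log\det\Pi_L=2\,\tr X_-\inv[s,X_-]=-\kappa.\]
Thus $\det\Pi_L=C\,(t/2)^\kappa$, which proves the assertion in this case.

In general, since the indices vanish, there are $\Delta_\pm\in\cS$ for which $X_\pm+\Delta_\pm$ are invertible. Then $X_\pm+z\Delta_\pm$ are invertible for all $z$ on some circle centered at $0$. The same argument shows that
\[e^{\kappa L}\det\big(I-wk_Awk_B+z\Delta_+^{(L)}+z\Delta_-^{(-L)}\big)\to\det\big((X_++z\Delta_+)X_0\inv(X_-+z\Delta_-)\big)\]
uniformly on the circle. By the maximum principle this also holds at $z=0$. The same $s_0$, $\Delta_\pm$ and circle serve for all pairs near $(A,B)$, and the estimates are uniform for them. So the convergence is locally uniform and $C$ is analytic. The function $\hG$ has no zeros in $|\re z|<1$, so (\ref{asy}) defines an analytic function $C_0$. Observe that $C\ne0$ exactly when $X_+$ and $X_-$ are both invertible.
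\gap

Next we prove (\ref{shift}). The idea is that adding a scalar to $B$ acts on each $X_j$, to first order, as a commutator plus a simple left factor. A dot will denote the derivative at $b=0$ when $B$ is replaced by $B+b$. Introduce the operators
\[M:=\frac\pi{\cos\pi s},\qquad U:=\xi-\psi(\hf+s),\qquad V:=\xi-\psi(\hf-s),\]
acting on Schwartz functions, so that $U-V=-\pi\tan\pi s$. We have
\[\dot k_B+k_B'=\frac{\pi\cos\pi B}{\cos\pi(B-s)}=M-\pi\tan\pi s\;k_B,\]
which may be written
\begin{equation}\label{lin}
\dot k_B=M+Uk_B-k_BV.
\end{equation}
This remains true if $\mu$ is added to both $U$ and $V$. The other identities we need are
\begin{equation}\label{ric}
VF_j-F_jU=F_jMF_j\quad(j=+,0),\qquad(V+\mu)F_--F_-(U+\mu)=F_-MF_-.
\end{equation}

To prove them let $\Gamma_1:=\Gamma(\hf+A-s)$ and $\Gamma_2:=\Gamma(\hf-A+s)$, and let $\chi$ be multiplication by the characteristic function of $\mathbf R^-$. Substituting $e^{-u-v}/(u+v)=\int_1^\infty e^{-r(u+v)}dr$ in the kernel of $F_+$ gives
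\[F_+=\frac{\sin\pi A}\pi\,\Gamma_1\,\chi\,\Gamma_2.\]
From $[\xi,f]=-f'$ we get $V\Gamma_1=\Gamma_1(\xi+\nu_1)$ and $\Gamma_2U=(\xi+\nu_2)\Gamma_2$, where
\begin{align*}
\nu_1&=\psi(\hf+A-s)-\psi(\hf-s)=\int_0^\infty\frac{I-e^{-rA}}{2\sinh(r/2)}\,e^{rs}\,dr,\\
\nu_2&=\psi(\hf-A+s)-\psi(\hf+s)=\int_0^\infty\frac{I-e^{rA}}{2\sinh(r/2)}\,e^{-rs}\,dr.
\end{align*}
The operator $e^{rs}$ is a multiple of translation by $r$ to the left. Hence $\nu_1\chi=\chi\nu_1\chi$ and $\chi\nu_2=\chi\nu_2\chi$. All the matrices here are functions of $A$, so
\[VF_+-F_+U=\frac{\sin\pi A}\pi\,\Gamma_1\,\chi\,(\nu_1-\nu_2)\,\chi\,\Gamma_2.\]
The reflection formulas for $\psi$ and $\Gamma$ give
\[\nu_1-\nu_2=\pi\tan\pi(A-s)+\pi\tan\pi s=\frac{\sin\pi A}\pi\,\Gamma_2M\Gamma_1.\]
This proves (\ref{ric}) for $F_+$, and the same computation with $\chi$ replaced by $I$ proves it for $F_0$. Now write the identity for $F_+$ with $-A$, $-s_0$ in place of $A$, $s_0$, and apply the reflection $\xi\to-\xi$, $s\to-s$. This fixes $M$ and takes $F_+$, $U$, $V$ to $-F_-$, $-(U+\mu)$, $-(V+\mu)$. The identity for $F_-$ results.

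Multiplying (\ref{lin}) on the left by $-F_j$ and using (\ref{ric}), we obtain
\[\dot X_j=[V,X_j]-F_jMX_j\quad(j=+,0),\qquad\dot X_-=[V+\mu,X_-]-F_-MX_-.\]
Assume $C\ne0$, and put $Y:=X_+X_0\inv$, $\Pi:=YX_-$ and $Z:=(F_--F_0)M$. Then
\[\dot\Pi\,\Pi\inv=[V,\Pi]\,\Pi\inv+Y\,[\mu,X_-]X_-\inv\,Y\inv-(F_+M+Z)-[Y,Z]\,Y\inv.\]
The first term has trace zero, because $\Pi-I$ and $\Pi\inv-I$ are commuting members of $\cS$ and $\tr V\Delta=\tr\Delta V$ for $\Delta\in\cS$. For the last term, $Y-I\in\cR$ and $Z\in\cL$, so both products of $I-Y\inv$ and $Z$ are trace class. By Lidskii's theorem they have equal traces, and the last term has trace zero too. The second term has trace $-\langle\phi\rangle$ by (\ref{traces}). The trace of $F_+M+Z=(F_++F_--F_0)M$ is, in the original variables, the matrix trace of
\[\frac{\sin\pi A}\pi\int_0^\infty\!\!\int_0^\infty\Big(\frac uv\Big)^A\,\frac{e^{-u-v}+e^{-1/u-1/v}-1}{(u+v)^2}\,du\,dv.\]
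Put $u=\rho r$, $v=\rho(1-r)$ and integrate over $\rho$. What remains is a beta integral:
\[\frac{\sin\pi A}\pi\int_0^1r^A(1-r)^{-A}\,\big(2\psi(1)+\log r(1-r)\big)\,dr=\phi(A).\]
Altogether,
\[\dot C/C=-\langle\phi\rangle-\tr\phi(A)=\tr\phi(B)-\tr\phi(\Sigma).\]
Replacing $B$ by $B+b$ replaces $\Sigma$ by $\Sigma+b$, so this says that $\dot C_0=0$ wherever $C_0\ne0$. Thus the derivative of $C_0^2$ vanishes everywhere. The same is true for shifts of $A$, since $D$ and the spectrum of $\Sigma$ are symmetric in $A$ and $B$. By the uniqueness of $\Sigma$, the set of $(a,b)$ for which $(A+a,B+b)$ is admissible is convex. This proves (\ref{shift}).
\gap

To evaluate $C_0$ we combine (\ref{shift}) with a symmetry of $D$ which changes $N$. Let $c\ne0$ lie in the strip, set $\omega:=e^{-2\pi ic}$, and let $E_1$ and $E_2$ be the ranges of $g-I$ and $h-I$. On $E_1\oplus E_2$ define
\[\tilde g:=\begin{pmatrix}\omega g&g-I\\0&I\end{pmatrix},\qquad\tilde h:=\begin{pmatrix}I&0\\\omega(h-I)&\omega h\end{pmatrix},\]
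and then pass to the quotient by the common fixed vectors. This is Katz's middle convolution \cite{K} in the form given by Dettweiler and Reiter \cite{DR}. Write $\tilde g=e^{2\pi i\tilde A}$ and $\tilde h=e^{2\pi i\tilde B}$, where $\tilde A$ and $\tilde B$ have spectra in the strip translated by $-c$.

We claim that $(\tilde A,\tilde B)$ and $(A,B)$ have the same $D(t)$. This reflects the known description of middle convolution as multiplication of a Laplace transform by a power (see \cite{Y}). It suffices to compare the traces of $(K_AK_B)^n$. These are integrals of scalar functions times traces of products of factors
\[e^{-\pi iA}\Big(\frac{u_j}{v_j}\Big)^A(g-I)\;e^{-\pi iB}\Big(\frac{v_j}{u_{j+1}}\Big)^B(h-I),\qquad j=1,\dots,n,\quad u_{n+1}=u_1.\]
Such traces are unaffected by the passage to the quotient, and may be computed on $E_1$. Now $\tilde g-I$ maps into $E_1$, where $\tilde A=A-c$, and it agrees with $g-I$ on $E_2$. Similarly $\tilde h-I$ maps into $E_2$, where $\tilde B=B-c$, and it agrees with $\omega(h-I)$ on $E_1$. So the $j$th factor is multiplied by $\omega e^{2\pi ic}(u_{j+1}/u_j)^c=(u_{j+1}/u_j)^c$. The product of these is $1$, which proves the claim.

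Now let $(A,B)$ be irreducible with $A$, $B$, $\Sigma$ diagonalizable. Let $\alpha_i$, $\beta_j$, $\sigma_k$ be the distinct eigenvalues, with multiplicities $m_i$, $n_j$, $l_k$. Single out $\alpha_0$, $\beta_0$, $\sigma_0$ and put
\[c:=\sigma_0-\alpha_0-\beta_0,\qquad d:=m_0+n_0+l_0-N.\]
Assume that $N\ge2$, that $c\ne0$, and that $(A-\alpha_0,B-\beta_0)$ is admissible. Apply the convolution to this shifted pair. By \cite{K,DR} the result is an irreducible pair of size $N-d$ with the following eigenvalues. The multiplicities are in parentheses, and $i,j,k\ne0$.
\[\begin{array}{lll}
\tilde A:&0\quad(m_0-d),&\alpha_i-\alpha_0-c\quad(m_i),\\
\tilde B:&0\quad(n_0-d),&\beta_j-\beta_0-c\quad(n_j),\\
\tilde\Sigma:&-c\quad(l_0-d),\qquad&\sigma_k-\sigma_0\quad(l_k).
\end{array}\]
The table shows that $(\tilde A,\tilde B)$ is admissible and has the same $\kappa$ as the shifted pair. By the claim, it has the same $C$. Dividing out the Barnes factors in (\ref{asy}) and using (\ref{shift}), we obtain
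\begin{equation}\label{rec}
\begin{aligned}
C_0(A,B)=C_0(\tilde A,\tilde B)\;\hG(c)^d&\prod_{i\ne0}\bigg(\frac{\hG(\alpha_i-\alpha_0-c)}{\hG(\alpha_i-\alpha_0)}\bigg)^{m_i}\\
\times&\prod_{j\ne0}\bigg(\frac{\hG(\beta_j-\beta_0-c)}{\hG(\beta_j-\beta_0)}\bigg)^{n_j}\prod_{k\ne0}\bigg(\frac{\hG(\sigma_k-\sigma_0+c)}{\hG(\sigma_k-\sigma_0)}\bigg)^{l_k}.
\end{aligned}
\end{equation}

For rigid pairs we use Katz's theorem \cite{K,DR} (see also \cite{S}). A rigid pair is determined up to conjugation by its eigenvalues and multiplicities. If $N\ge2$ and $m_0$, $n_0$, $l_0$ are the largest multiplicities, then $d>0$, so repeating the step reduces $N$ to $1$. The step is reversible. It preserves diagonalizability and rigidity if neither $c$ nor the difference of two eigenvalues in a row of the table is an integer.

Fix the multiplicities of a rigid pair. The eigenvalues allowed by admissibility form a convex open subset $\mathcal O$ of the hyperplane $\tr\Sigma=\tr A+\tr B$, and $0\in\mathcal O$. Running the steps backwards produces a rigid pair at every point of $\mathcal O$ outside a locally finite union of complex hyperplanes. At such points near $0$ all the intermediate pairs are admissible. Since $C_0=1$ when $N=1$, iterating (\ref{rec}) gives the asserted product at these points.

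It remains to continue the formula. Consider the map $(g,h,k)\mapsto ghk\inv$ on the product of the conjugacy classes of $g$, $h$ and $gh$. At an irreducible pair its differential is onto the traceless matrices, by Schur's lemma. By the implicit function theorem, a rigid pair can therefore be deformed analytically to follow any small change of its eigenvalues within $\mathcal O$. So the points of $\mathcal O$ which carry a rigid pair form an open set, on which $C_0$ is an analytic function of the eigenvalues. This set is connected, since its complement lies in the hyperplanes above. The product formula thus holds throughout it, as an identity of meromorphic functions.

Finally we derive (\ref{hyp}). Among the pairs with $B-\beta_0I$ of rank at most one, a dense set is irreducible, with $\beta_1\ne\beta_0$ and with $A$ and $\Sigma$ having simple spectra. These pairs are rigid, with $m_0=l_0=1$, $n_0=N-1$ and $d=1$. The factor multiplying $C_0(\tilde A,\tilde B)$ in (\ref{rec}) is
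\[\hG(\sigma_0-\alpha_0-\beta_0)\,\frac{\hG(\beta_1-\beta_0-c)}{\hG(\beta_1-\beta_0)}\prod_{i\ne0}\frac{\hG(\sigma_0-\alpha_i-\beta_0)\,\hG(\sigma_i-\alpha_0-\beta_0)}{\hG(\alpha_i-\alpha_0)\,\hG(\sigma_i-\sigma_0)}.\]
The pair $(\tilde A,\tilde B)$ is of the same kind and of size $N-1$. By the table, the right side of (\ref{hyp}) for this pair is obtained by omitting $\alpha_0$ and $\sigma_0$ and replacing $\beta_1-\beta_0$ by $\beta_1-\beta_0-c$. Since both sides of (\ref{hyp}) equal $1$ when $N=1$, the formula follows by induction on the dense set, and then everywhere by continuity.
\gap

\noindent{\bf Remark}. Up to normalization, the second factor in (\ref{su2}) is the structure constant of the $c=1$ theory of Runkel and Watts \cite{RW}, and (\ref{hyp}) has the form of the Fateev--Litvinov constant \cite{FL}. Related Barnes products occur for tau functions of Fuchsian systems \cite{ILP,BK}. Those works concern massless problems and are not used in the proofs above.

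For pairs which are not rigid we have the determinant (\ref{const}) and the transformation rules (\ref{shift}) and (\ref{rec}), but no closed formula in general. The constant can vanish, as (\ref{su2}) does when $\alpha+\beta+\sigma=1$, and then (\ref{asy}) says only that $D(t)=o(t^\kappa)$. It does not vanish for admissible Hermitian pairs with $\|A\|+\|B\|<\hf$, since for these $\|k_A\|\,\|k_B\|=\tan\pi\|A\|\,\tan\pi\|B\|<1$ when $s_0=0$.
\gap

\begin{center}{\bf Appendix}\end{center}

The formulas (\ref{traces}) are cases of a trace formula of Helton--Howe type \cite{HH}. Let $X$ be as in (\ref{traces}), and let $\nu$ be a smooth scalar function on the line $\re s=s_0$, each of whose derivatives has at most polynomial growth. We show that $[\nu,X]\in\cS$ and
\begin{equation}\label{hh}
\tr X\inv[\nu,X]=\frac1{2\pi i}\int\nu'(s)\,\log\det X_0(s)\,ds.
\end{equation}

Let $\rho(\xi)$ be smooth, equal to $0$ for $\xi<0$ and to $1$ for $\xi>1$. Its commutator with any Schwartz multiplier is in $\cS$. With $f:=X_0-I$ we have $X=I+\rho f+\Delta$, where $\Delta\in\cS$. So
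\[[\nu,X]=[\nu f,\rho]-\nu\,[f,\rho]+[\nu,\Delta]\in\cS.\]
This formula also shows that both sides of (\ref{hh}) are limits, as $\epsilon\to0+$, of the same expressions for $\nu\,e^{\epsilon(s-s_0)^2}$. We may therefore assume that $\nu$ is a Schwartz function.

The operator $X_1:=I+\rho\,(X_0\inv-I)$ satisfies $XX_1=I-\Delta_1$ and $X_1X=I-\Delta_2$ with $\Delta_1,\Delta_2\in\cS$. Hence
\[X\inv-X_1=X_1\Delta_1+\Delta_2X\inv\Delta_1\in\cS.\]
Now $X\inv[\nu,X]=[T_1,T_2]$, where $T_1:=X\inv\nu$ and $T_2:=X-I\in\cR$. These two operators differ by members of $\cL$ from the multipliers $f_1:=X_0\inv\nu$ and $f_2:=X_0-I$, whose kernels we denote by $\check f_1(\xi-\eta)$ and $\check f_2(\xi-\eta)$. Integrate the matrix trace of the kernel of $[T_1,T_2]$ along the diagonal over $\xi<r$. The part in which the intermediate variable $\eta$ is also less than $r$ converges absolutely and cancels. There remains
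\[\int_{\xi<r}\int_{\eta>r}\tr\big(T_1(\xi,\eta)\,T_2(\eta,\xi)-T_2(\xi,\eta)\,T_1(\eta,\xi)\big)\,d\eta\,d\xi.\]
As $r\to\infty$ the kernels may be replaced by those of the multipliers, and the limit is
\[-\int_{-\infty}^\infty\xi\,\tr\check f_1(\xi)\,\check f_2(-\xi)\,d\xi=\frac1{2\pi i}\int\tr f_1'f_2\,ds=-\frac1{2\pi i}\int\nu\,\tr X_0\inv X_0'\,ds.\]
An integration by parts gives (\ref{hh}).

To evaluate the integral use (\ref{logdet}). Since $\langle\cdot\rangle$ annihilates polynomials of degree at most one, we may first subtract from $\log\cos\pi(z-s)$ its linear Taylor polynomial at $z=0$. The right side of (\ref{hh}) is then $-\langle\Phi\rangle$, where $\Phi$ is any function on the strip with
\[\Phi''(z)=\frac1{2\pi i}\int\nu'(s)\,\frac{\pi^2}{\cos^2\pi(z-s)}\,ds.\]
For real $r$,
\[\frac1{2\pi i}\int e^{-rs}\,\frac{\pi^2}{\cos^2\pi(z-s)}\,ds=\frac{r\,e^{-rz}}{2\sinh(r/2)}.\]
For $\nu=s$ we let $r\to0$ and find $\Phi''=1$, which gives the first formula in (\ref{traces}). For $\nu=\mu$ we insert
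\[\mu'(s)=\int_0^\infty\frac{r\,(e^{-rs}-e^{rs})}{2\sinh(r/2)}\,dr\]
and find
\[\Phi''(z)=\int_0^\infty\frac{r^2\,(e^{-rz}-e^{rz})}{4\sinh^2(r/2)}\,dr=\sum_{n=1}^\infty\Big(\frac{2n}{(n+z)^3}-\frac{2n}{(n-z)^3}\Big)=\phi''(z),\]
which gives the second.

\end{document}
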